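# Strategy-Proof Improvements on Random Serial Dictatorship: Almost All Ranks versus All Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random assignment of $n$ objects to $n$ agents with strict preferences. It is a long-standing question whether Random Serial Dictatorship (RSD) is stochastically dominated by another strategy-proof mechanism. We show that, for every $n\ge5$, all but three of the inequalities that define dominance can be met. There is an anonymous, neutral, ex-post efficient and strategy-proof mechanism that gives every agent, at every profile and for every $r\le n-4$, at least her RSD probability of one of her $r$ best objects, and sometimes more. A second mechanism does the same for every $r\ge4$. We then show that all the inequalities cannot be met, however many agents take part in the improvement, unless one of them holds a *hidden veto*: at a profile where she gains nothing, she can cancel everyone's gains without changing her first choice. This impossibility holds for every ex-post efficient and strategy-proof mechanism. Whether hidden vetoes make full dominance possible remains open.

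## 1 Introduction

In a random assignment problem, a group of agents must share as many indivisible objects, one each, without money. Agents report strict rankings, and a mechanism returns a lottery over matchings. The best-known mechanism is Random Serial Dictatorship (RSD), which orders the agents uniformly at random and lets each pick her favorite remaining object. RSD is strategy-proof, symmetric and ex-post efficient. It is not efficient ex ante: with four or more agents, there are profiles at which another lottery is weakly better for everyone, and strictly for some, in the sense of stochastic dominance (Bogomolnaia and Moulin, 2001).

Zhou (1990) asked whether RSD is optimal among symmetric, ex-post efficient and strategy-proof mechanisms. His model allows cardinal reports; we follow the later literature and consider ordinal mechanisms. The question is then whether a strategy-proof mechanism can give every agent, at every profile and for every rank $r$, at least her RSD probability of receiving one of her $r$ best objects, without coinciding with RSD.

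Erdil (2014) shows that this is possible when objects may be unacceptable. His improvement assigns objects that RSD wastes, and there is no waste in our setting. For our setting the known results are negative. Basteck and Ehlers (2025) prove that no strategy-proof and *boundedly invariant* mechanism dominates RSD. Bounded invariance means that reordering the objects below $x$ in one report does not affect anyone's probability of $x$. A recent preprint (arXiv:2612.20677) rules out improvements confined to a fixed pair of agents, and all improvements when there are five agents.

Our first result goes in the opposite direction. For every $n\ge5$, we construct a mechanism in Zhou's class that improves on RSD at all ranks $r\le n-4$. In particular, RSD is not optimal even for first choices: every agent's chance of her first choice can be weakly raised at every profile, and strictly at some. A companion mechanism improves on RSD at all ranks $r\ge4$.

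Our second result concerns the three remaining ranks. Call an agent a *trader* if her lottery differs from her RSD lottery at some profile. We show that full dominance is impossible if a trader who gains nothing at a profile can stop the trade only by changing her first choice. The number of traders is arbitrary. Traders who do gain may influence the others in any way, and so may agents who never trade. The condition holds automatically when there are two traders, so the result extends the two-agent impossibility mentioned above. It does not assume bounded invariance.

We do not settle Zhou's question in full. Our results answer it once either the first three or the last three ranks are set aside, and they answer it at all ranks for improvements without hidden vetoes.

Perturbing RSD slightly, conditional on the reports of other agents, is a technique due to Erdil (2014) and also used by Basteck and Ehlers (2025). Our perturbation has the form of the pairwise exchanges of Shende and Purohit (2023). The impossibility proof repeatedly lets an agent change her report while keeping her gain, an idea that goes back to the truncation arguments of Abdulkadiroğlu, Pathak and Roth (2009) and Erdil (2014). The related question of when Zhou's three axioms characterize RSD is studied by Basteck and Ehlers (2025) and Ben Zaquen and Holzman (2026).

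Section 2 presents the model. Section 3 contains the results: Subsection 3.1 gives the construction and Subsection 3.2 the impossibility. Section 4 concludes.

## 2 Preliminaries

### 2.1 The random assignment model

Let $N=\{1,\dots,n\}$ be the set of agents and $O$ a set of $n$ objects. Each agent $i$ reports a strict ranking $P_i$ of $O$. A profile is written $P=(P_i,P_{-i})$. The best object of $P_i$ is its **top**, and the best object in a nonempty set $M$ is $\max_{P_i}M$. An **upper set** of $P_i$ is the set $U_r(P_i)$ of its $r$ best objects, for some $r\in\{0,\dots,n\}$. We write $U(P_i,x)$ for the set of objects ranked strictly above $x$.

A **matching** is a bijection from $N$ to $O$, identified with its permutation matrix. A **random assignment** is a convex combination of matchings. We write $e_x$ for the unit vector of object $x$, and $v[U]=\sum_{x\in U}v(x)$ for $v\in\mathbb R^O$.

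**Definition 1.** A **mechanism** $\phi$ selects a random assignment $\phi(P)$ for each profile $P$. Its row $\phi_i(P)$ is the lottery of agent $i$. The mechanism is **anonymous** if it commutes with permutations of the agents, and **neutral** if it commutes with permutations of the objects.

In a **serial dictatorship**, the agents pick their best remaining object in a given order. $RSD$ is the average of the $n!$ serial dictatorships. It is anonymous and neutral.

### 2.2 Efficiency and dominance

A matching is **efficient** at $P$ if no other matching makes every agent weakly better off. The efficient matchings are exactly the outcomes of serial dictatorships (Abdulkadiroğlu and Sönmez, 1998). A mechanism is **ex-post efficient** if it always selects a convex combination of efficient matchings.

**Definition 2.** A mechanism $\phi$ **weakly improves** on a mechanism $\rho$ **at rank** $r$ if
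$$\phi_i(P)[U_r(P_i)]\ \ge\ \rho_i(P)[U_r(P_i)]\qquad\text{for all } i \text{ and } P.$$
It **improves** on $\rho$ at rank $r$ if, in addition, the inequality is strict for some $i$ and $P$. It **dominates** $\rho$ if $\phi\ne\rho$ and it weakly improves on $\rho$ at every rank.

Suppose that $U$ is an upper set of $P_i$ and that every object outside $U$ is the top of an agent other than $i$. Then every serial dictatorship gives $i$ an object in $U$. Otherwise, the set $M$ available at her turn would be disjoint from $U$. Each object of $M$ would be the top of a different agent, who cannot have picked yet. This gives $|M|$ agents after $i$, whereas there are only $|M|-1$.

**Remark 1.** Let $\rho$ be ex-post efficient and let $U$ be an upper set of $P_i$. If every object outside $U$ is the top of some agent other than $i$, then $\rho_i(P)[U]=1$.

### 2.3 Strategy-proofness and hidden vetoes

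**Definition 3.** A mechanism $\phi$ is **strategy-proof** if $\phi_i(P)[U]\ge\phi_i(P_i',P_{-i})[U]$ for all $i$, $P$, $P_i'$ and every upper set $U$ of $P_i$.

Applying this inequality in both directions gives a standard property.

**Remark 2.** If $\phi$ is strategy-proof, then $\phi_i(P_i,P_{-i})[U]$ is the same for all $P_i$ that have $U$ as an upper set.

Let $\pi_i(M\mid P_{-i})$ be the probability that $M$ is the set of objects available at $i$'s turn under RSD. Then
$$RSD_i(P)=\sum_{M\neq\varnothing}\pi_i(M\mid P_{-i})\,e_{\max_{P_i}M}.\tag{1}$$
Any mechanism whose rows have this form, with nonnegative coefficients that do not depend on the agent's own report, is strategy-proof.

Now fix two mechanisms $\phi$ and $\rho$. Agent $i$ is **idle** at $P$ if $\phi_i(P)=\rho_i(P)$. She is a **trader** if she is not idle at some profile. A profile is **active** if some agent is not idle at it.

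**Definition 4.** A trader $i$ has a **hidden veto** if there are an active profile $P$ at which she is idle, and a ranking $P_i'$ with the same top as $P_i$, such that $(P_i',P_{-i})$ is not active.

The absence of hidden vetoes is a weak form of non-bossiness (Satterthwaite and Sonnenschein, 1981), imposed on the difference $\phi-\rho$ and on traders only. Since the columns of $\phi-\rho$ sum to zero, at least two agents are not idle at any active profile.

**Remark 3.** If there are only two traders, then neither has a hidden veto.

## 3 Main Results

We first construct the improvements at almost all ranks, and then turn to improvements at all ranks.

### 3.1 Improving at all but three ranks

The construction involves two traders. We set aside two objects and call the remaining set $X$. In the first mechanism, each trader gives the other a small amount of her second-worst object in $X$. A trader is harmed only if what she receives is her worst object in $X$, and this affects only the last three ranks. In the second mechanism, each trader receives from the other a small amount of her own second-best object in $X$. She is harmed only if what she gives up is her best object in $X$.

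The exchange takes place only when the other agents report rankings under which RSD offers the traders every set of objects that the exchange needs. This makes the exchange compatible with strategy-proofness and ex-post efficiency. We then sum over all ways of assigning the roles.

**Theorem 1.** *Let $n\ge5$, and let $R$ be either $\{1,\dots,n-4\}$ or $\{4,\dots,n-1\}$. There is an anonymous, neutral, ex-post efficient and strategy-proof mechanism that improves on RSD at every rank in $R$.*

*Proof.* Write $O=\{b,b'\}\cup X$ with $X=\{o_3,\dots,o_n\}$, and let $m=|X|\ge3$. We call agent $a\ge3$ the *owner* of $o_a$. A profile is *regular* if each $a\ge3$ ranks $b$, $b'$, $o_a$ first, second and third.

For $i\in\{1,2\}$, let $j$ denote the other agent in $\{1,2\}$. Let $t_i,s_i,w_i,z_i$ be the best, second-best, second-worst and worst objects of $X$ under $P_i$. Since $m\ge3$, both $s_i$ and $w_i$ differ from $t_i$ and $z_i$.

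Define a matrix $\psi(P)$ as follows. It is zero if $P$ is not regular. If $P$ is regular, rows $3,\dots,n$ are zero and, for $i\in\{1,2\}$,
$$\psi_i(P)=\begin{cases}e_{w_j}-e_{w_i}&\text{if }R=\{1,\dots,n-4\},\\ e_{s_i}-e_{s_j}&\text{if }R=\{4,\dots,n-1\}.\end{cases}$$
If $P$ is regular and $U$ is an upper set of $P_i$, then $\psi_i(P)[U]=\gamma(U\cap X)$, where, in the two cases respectively,
$$\gamma(S)=\mathbf 1[w_j\in S]-\mathbf 1[|S|\ge m-1],\qquad\qquad\gamma(S)=\mathbf 1[|S|\ge2]-\mathbf 1[s_j\in S].$$
The function $\gamma$ depends only on $P_j$. In both cases,
$$\gamma(\varnothing)=\gamma(X)=\gamma(X\setminus\{t_j\})=0.\tag{2}$$

**Claim 1.** *For each $r\in R$, we have $\psi_i(P)[U_r(P_i)]\ge0$ for all $i$ and $P$, with strict inequality for some $i$ and $P$.*

In the first case, $\gamma(S)<0$ only if $S=X\setminus\{w_j\}$, which requires $|U|\ge n-3$. Moreover, $\gamma(U\cap X)=1$ for every $U$ that contains $w_j$ and has at most $n-4$ elements. In the second case, $\gamma(S)<0$ only if $S=\{s_j\}$, which requires $|U|\le3$. Moreover, $\gamma(U\cap X)=1$ for every $U$ that omits $s_j$ and has at least four elements. This proves Claim 1.

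**Claim 2.** *For each agent $i$ there are coefficients $c(M)$, depending only on $P_{-i}$, such that $\psi_i(P)=\sum_{M\ne\varnothing}c(M)\,e_{\max_{P_i}M}$, and $c(M)=0$ whenever $\pi_i(M\mid P_{-i})=0$.*

Only the case of $i\in\{1,2\}$ and regular $P$ needs proof, and regularity does not depend on $P_i$. Set $c(M)=0$ for $M\not\subseteq X$. For $M\subseteq X$, define $c(M)$ by Möbius inversion from
$$\sum_{M\subseteq T}c(M)=-\gamma(X\setminus T)\qquad\text{for all }T\subseteq X.$$
By (2), $c(\varnothing)=0$, $c(\{t_j\})=0$ and $\sum_{M:\,M\cap S\ne\varnothing}c(M)=\gamma(S)$ for all $S\subseteq X$. An upper set $U$ of $P_i$ contains $\max_{P_i}M$ exactly when it meets $M$. So the two sides of the claimed identity agree on all upper sets of $P_i$, and hence are equal.

It remains to show that $\pi_i(M\mid P_{-i})>0$ for each nonempty $M\subseteq X$ other than $\{t_j\}$.

- If $|M|\ge2$, let two owners of objects in $M$ pick first. They take $b$ and $b'$. Next, let the owners of the objects in $X\setminus M$ pick. They take their own objects, and $M$ is left for $i$.
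- If $M=\{x\}$ with $x\ne t_j$, let the owners of $x$ and $t_j$ take $b$ and $b'$. Then let $j$ take $t_j$, and let the other owners take their own objects. Only $x$ is left for $i$.

This proves Claim 2.

Let $L(P)$ be the linear span of the differences between matchings that are efficient at $P$.

**Claim 3.** $\psi(P)\in L(P)$ *for all $P$.*

Let $P$ be regular. For distinct $p,q\in X$, consider the two matchings that give $p$ to agent 1, $q$ to agent 2, $b$ and $b'$ to the owners of $p$ and $q$ in either order, and their own objects to the other owners. Let $\nu(p,q)$ be their average.

Both matchings are efficient if at least one of agents 1 and 2 prefers her own object to the other's. Indeed, they arise from a serial dictatorship in which the owners of $p$ and $q$ pick first, then the other owners, and then that agent.

For $x\in X$, let $A_i(x)$ be the matrix whose row $i$ is $e_x$, whose row for the owner of $x$ is $\tfrac12(e_b+e_{b'})-e_x$, and whose other rows are zero. Then $\nu(p,q)=C+A_1(p)+A_2(q)$ for a fixed matrix $C$. Holding the object of agent $j$ fixed at $t_j$, or at $z_i$, always gives efficient matchings. Therefore
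$$A_i(x)-A_i(x')\in L(P)\quad\text{if } x,x'\in X\setminus\{t_j\}\ \text{ or }\ x,x'\in X\setminus\{z_i\}.$$
Since $m\ge3$, some object of $X$ differs from both $t_j$ and $z_i$. Passing through that object, we obtain
$$A_i(x)-A_i(x')\in L(P)\quad\text{whenever } x\ne z_i \text{ and } x'\ne t_j.\tag{3}$$

Now let $(x_1,x_2)$ be $(w_1,w_2)$ in the first case and $(s_1,s_2)$ in the second. The rows of the owners cancel, so
$$\psi(P)=\pm\Big([A_1(x_1)-A_1(x_2)]+[A_2(x_2)-A_2(x_1)]\Big).$$
As $x_i\ne z_i$ and $x_j\ne t_j$, both brackets belong to $L(P)$ by (3). This proves Claim 3.

Finally, let $\Psi$ be the sum of the $(n!)^2$ copies of $\psi$ obtained by permuting the names of agents and objects. Claims 1–3 hold for each copy, and hence for $\Psi$. Define
$$\phi=RSD+\varepsilon\Psi.$$
There are finitely many profiles, so one $\varepsilon>0$ is small enough for both of the following arguments.

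RSD puts positive weight on every efficient matching. By Claim 3, $\phi(P)$ is thus a convex combination of efficient matchings. By Claim 2, each row of $\phi$ has the form (1) with nonnegative coefficients that do not depend on the agent's own report. Thus $\phi$ is strategy-proof.

The mechanism $\phi$ is anonymous and neutral by construction, and it improves on RSD at every rank in $R$ by Claim 1. $\square$

**Corollary 1.** *Among anonymous, neutral, ex-post efficient and strategy-proof mechanisms:*

*(i) if $n\ge7$, then for every rank $r\in\{1,\dots,n-1\}$ there is one that improves on RSD at $r$;*

*(ii) if $n\ge5$, there is one other than RSD that gives at least the RSD expected utility, at every profile, to every agent who attaches the same utility to the last four objects of her ranking.*

*Proof.* For $n\ge7$, the two sets $R$ in Theorem 1 cover $\{1,\dots,n-1\}$, which gives (i). For (ii), let $u_1\ge\dots\ge u_n$ be the agent's utilities. Her expected utility gain is $\sum_{r<n}(u_r-u_{r+1})\big(\phi_i(P)-RSD_i(P)\big)[U_r(P_i)]$, and the terms with $r\ge n-3$ vanish. Take $R=\{1,\dots,n-4\}$. $\square$

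### 3.2 Improving at all ranks

The mechanism $RSD+\varepsilon\psi$ above has two traders and therefore no hidden vetoes. We now show that no mechanism without hidden vetoes can also meet the remaining inequalities.

The proof removes the objects one at a time. To remove an object $y$, we choose an active profile at which as few agents as possible rank $y$ above last place. We show that all of them can be taken to rank $y$ first. Then nobody trades $y$, and we obtain a smaller problem.

This has a cost. An agent who keeps $y$ on top cannot rank another object first, so her first choice in the smaller problem is of no use in Remark 1. We call her *tied*, and we call the others *free*. The cost is offset by the following fact: every gain of a tied agent survives arbitrary changes in the report of some free agent. That free agent can then rank first whichever object is needed. The next definition records exactly what the induction preserves.

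**Definition 5.** A **trading scheme** consists of a finite set $K$ of agents, a subset $F\subseteq K$ of **free** agents, a nonempty finite set $X$ of objects, and numbers $g_i(U\mid P_{-i})\ge0$. These are given for each $i\in K$, each $U\subseteq X$ and each profile $P_{-i}$ of rankings of $X$ by the other agents in $K$, and they vanish for $U=\varnothing$ and $U=X$. The **net trade** of $i$ in $x$ is
$$\delta_i(x\mid P)=g_i\big(U(P_i,x)\cup\{x\}\mid P_{-i}\big)-g_i\big(U(P_i,x)\mid P_{-i}\big).$$
Agent $i$ is **idle** at $P$ if all her net trades are zero, that is, if $g_i(\cdot\mid P_{-i})$ vanishes on the upper sets of $P_i$. The profile $P$ is **active** if some agent is not idle. We require:

- **(a)** $\sum_{i\in K}\delta_i(x\mid P)=0$ for all $x$ and $P$.
- **(b)** $g_i(U\mid P_{-i})=0$ if every object in $X\setminus U$ is the top of some agent in $F\setminus\{i\}$.
- **(c)** If $d\notin F$ and $g_d(U\mid P_{-d})>0$, then there is $l\in F$ such that this gain stays positive when $P_l$ is replaced by any ranking.
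- **(d)** If $P$ is active and $i$ is idle at $P$, then $(P_i',P_{-i})$ is active, provided that $i\notin F$ or that $P_i'$ has the same top as $P_i$.

**Lemma 1.** *In every trading scheme, all the numbers $g_i(U\mid P_{-i})$ are zero.*

*Proof.* We use one observation throughout: if $g_i(U\mid P_{-i})>0$, then $(P_i',P_{-i})$ is active for every $P_i'$ that has $U$ as an upper set. In particular, a scheme is nonzero exactly when it has an active profile.

Suppose that the lemma fails, and take a nonzero scheme with $|X|$ minimal. Then $|X|\ge2$. Fix $y\in X$. Say that an agent *raises* $y$ if she does not rank it last. Let $\mu(P)$ be the number of agents who raise $y$ at $P$, and let $\mu^*$ be the minimum of $\mu$ over active profiles.

To *expose $y$ after* a set $U$, where $y\notin U$, is to report a ranking in which $U$ is the set of objects above $y$.

**Claim 1.** *If $\mu(P)=\mu^*$ and $i$ raises $y$ at $P$, then $g_i(U\mid P_{-i})=0$ whenever $y\notin U$.*

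Otherwise, $i$ could report a ranking with upper set $U$ and with $y$ last. The resulting profile would be active and have $\mu=\mu^*-1$.

**Claim 2.** *If $\mu(P)=\mu^*$ and a free agent $j$ ranks $y$ first at $P$, then $g_i(\cdot\mid P_{-i})=0$ for every $i\ne j$ who raises $y$.*

Suppose that $g_i(A\mid P_{-i})>0$. By Claim 1, $y\in A$ and $g_i(A\setminus\{y\}\mid P_{-i})=0$. Let $i$ expose $y$ after $A\setminus\{y\}$, and call the new profile $Q$. Since $A\ne X$, she still raises $y$, so $\mu(Q)=\mu^*$. Also $\delta_i(y\mid Q)>0$.

By (a), some agent $h$ has $\delta_h(y\mid Q)<0$, and hence $g_h(U(Q_h,y)\mid Q_{-h})>0$. By Claim 1, $h$ ranks $y$ last. Thus $h\ne j$ and $g_h(X\setminus\{y\}\mid Q_{-h})>0$, which contradicts (b). This proves Claim 2.

**Claim 3.** *There is an active profile $P^*$ with $\mu(P^*)=\mu^*$ at which every agent who raises $y$ is free and ranks $y$ first.*

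We may assume that $\mu^*\ge1$. First note the following consequence of (d):

> $(\ast)$ At an active profile with $\mu=\mu^*$, an idle agent who raises $y$ is free and ranks $y$ first.

Indeed, she could otherwise move $y$ to last place and keep the profile active.

By $(\ast)$ and Claim 2, it suffices to find an active profile with $\mu=\mu^*$ at which some free agent ranks $y$ first. Take an active $P$ with $\mu(P)=\mu^*$, and an agent $i$ who raises $y$. If $i$ is idle, we are done by $(\ast)$. Otherwise $g_i(A\mid P_{-i})>0$ for an upper set $A$ of $P_i$, and $y\in A$ by Claim 1. If $i$ is free, she moves $y$ to the top. The set $A$ remains an upper set, and we are done.

Suppose that $i$ is not free, and let $l$ be given by (c) for the gain at $A$. Agent $l$ ranks $y$ last at $P$, since otherwise moving it last would give an active profile with $\mu=\mu^*-1$. Let $l$ move $y$ to the top, and call the result $Q$. Then $\mu(Q)=\mu^*+1$ and $g_i(A\mid Q_{-i})>0$. There are two cases.

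- If $g_i(A\setminus\{y\}\mid Q_{-i})>0$, let $i$ report a ranking with upper set $A\setminus\{y\}$ and with $y$ last.
- Otherwise, let $i$ expose $y$ after $A\setminus\{y\}$. Her net trade in $y$ is then positive. By (a), some agent $h$ has a negative net trade in $y$, and thus a positive gain at the set of objects she ranks above $y$. This set is nonempty, so $h\ne l$. By (b), it is not $X\setminus\{y\}$, so $h$ raises $y$. Let $h$ move $y$ to last place.

In both cases the final profile is active, has $\mu=\mu^*$, and has the free agent $l$ ranking $y$ first. This proves Claim 3.

Let $J\subseteq F$ be the set of agents who raise $y$ at $P^*$. It may be empty. Put $X'=X\setminus\{y\}$ and $F'=F\setminus J$. For a profile $P$ of rankings of $X'$, let $\widehat P$ be obtained by inserting $y$ first for the agents in $J$ and last for all others. Note that $\mu(\widehat P)=\mu^*$. For $U\subseteq X'$, define
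$$g_i'(U\mid P_{-i})=\begin{cases}g_i(U\cup\{y\}\mid\widehat P_{-i})&\text{if }i\in J,\\ g_i(U\mid\widehat P_{-i})&\text{if }i\notin J.\end{cases}$$

**Claim 4.** *$(K,F',X',g')$ is a nonzero trading scheme.*

We first show that nobody trades $y$ at $\widehat P$. The net trade in $y$ is $g_i(\{y\}\mid\widehat P_{-i})\ge0$ for $i\in J$, and $-g_i(X'\mid\widehat P_{-i})\le0$ for $i\notin J$. If $J\ne\varnothing$, the latter terms vanish by (b), and then the former vanish by (a). If $J=\varnothing$, all terms vanish by (a).

It follows that $g'$ vanishes at $\varnothing$ and at $X'$, and that the net trades of $g'$ at $P$ equal those of $g$ at $\widehat P$. Hence (a) holds for $g'$. It is nonzero because $P^*$ has the form $\widehat P$.

Condition (d) is inherited. A change of ranking by an agent of $J$ leaves $y$ on top in $\widehat P$, and an agent outside $J$ has the same top in $P$ and in $\widehat P$.

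*Condition (b).* Suppose that every object in $X'\setminus U$ is the top of an agent in $F'\setminus\{i\}$. These agents have the same tops in $\widehat P$, so $g_i(U\cup\{y\}\mid\widehat P_{-i})=0$. This settles the case $i\in J$.

If $i\notin J$ and $J\ne\varnothing$, then $y$ is also the top of a free agent, so $g_i(U\mid\widehat P_{-i})=0$.

If $J=\varnothing$ and $g_i(U\mid\widehat P_{-i})>0$, let $i$ expose $y$ after $U$. Her net trade in $y$ is negative. All other agents rank $y$ last, so none has a positive net trade in $y$. This contradicts (a).

*Condition (c).* We begin with an observation.

> $(\ast\ast)$ Suppose that $d\notin F$, $y\notin W$ and $g_d(W\mid Q_{-d})>0$, where only agents of $J$ raise $y$ at $Q_{-d}$. Then the agent $l$ given by (c) belongs to $F'$.

Indeed, if $l\in J$, let $l$ rank $y$ last, and let $d$ report a ranking with upper set $W$ and with $y$ last. This profile is active and has $\mu\le\mu^*-1$, which is impossible.

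Observation $(\ast\ast)$ gives (c) for $g'$ and every $d\notin F$. It remains to treat $j\in J$. Suppose that
$$g_j'(U\mid P_{-j})=g_j(U\cup\{y\}\mid\widehat P_{-j})>0.$$
By Claim 2, $J=\{j\}$. By Claim 1, $g_j(U\mid\widehat P_{-j})=0$. Let $Q$ be obtained from $\widehat P$ by letting $j$ expose $y$ after $U$. Then $\delta_j(y\mid Q)>0$. All other agents rank $y$ last, so by (a) some $h\ne j$ has $g_h(X'\mid Q_{-h})>0$.

If $h$ is free, put $l=h$. Otherwise, let $l$ be given by (c) for this gain of $h$. In both cases $l\in F'$, in the second by $(\ast\ast)$.

Now replace the ranking of $l$ in $Q$ by any ranking with $y$ last. The gain of $h$ at $X'$ stays positive: in the first case because it does not depend on her own report, and in the second by (c). So the net trade of $h$ in $y$ stays negative. Agent $j$ is the only one who raises $y$, so by (a) her net trade in $y$ is positive. Hence her gain at $U\cup\{y\}$ is positive. This is (c) for $j$, and it completes the proof of Claim 4.

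Claim 4 contradicts the minimality of $|X|$. $\square$

**Theorem 2.** *Let $\rho$ be an ex-post efficient and strategy-proof mechanism, such as RSD. If a strategy-proof mechanism $\phi$ dominates $\rho$, then some trader has a hidden veto.*

*Proof.* Suppose that no trader has a hidden veto. Choose an active profile, and fix the reports of all agents who are not traders as they are in that profile. Let $K=F$ be the set of traders, and let $X=O$. Define
$$g_i(U\mid P_{-i})=\phi_i(P)[U]-\rho_i(P)[U],$$
where $P_i$ is any ranking that has $U$ as an upper set. This is well defined by Remark 2, and nonnegative by dominance. It vanishes at $\varnothing$ and at $O$. The net trades are the entries of $\phi-\rho$, so idle agents and active profiles have the same meaning as in Subsection 2.3.

Condition (a) holds because the columns of $\phi-\rho$ sum to zero and the rows of non-traders vanish. Condition (b) follows from Remark 1, since $\phi_i(P)[U]\le1$. Condition (c) is vacuous, and (d) is the absence of hidden vetoes.

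We have thus defined a nonzero trading scheme, contrary to Lemma 1. $\square$

Averaging mechanisms over the names of the agents enlarges the set of traders and may create hidden vetoes. The last corollary shows that this does not help.

**Corollary 2.** *Let $\rho$ be ex-post efficient and strategy-proof. Let $\phi$ be a convex combination of strategy-proof mechanisms, each of which weakly improves on $\rho$ at every rank and has no hidden vetoes relative to $\rho$. Then $\phi=\rho$.*

*Proof.* By Theorem 2, each of these mechanisms equals $\rho$. $\square$

## 4 Final Remarks

Table 1 summarizes the results for $n\ge5$. Its middle column refers to convex combinations of strategy-proof mechanisms that have no hidden vetoes and weakly improve on RSD at the stated ranks. The mechanisms of Theorem 1 are of this kind, since they are averages of copies of a two-trader mechanism.

| Ranks at which nobody may lose | Averages of improvements without hidden vetoes | All strategy-proof mechanisms |
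|---|:---:|:---:|
| $1,\dots,n-4$ | yes | yes |
| $4,\dots,n-1$ | yes | yes |
| all ranks | no | open for general $n$ |

*Table 1: Can RSD be improved?*

Two questions remain. The first is whether hidden vetoes can be used to dominate RSD. Our proof excludes them only through observation $(\ast)$. Without it, an idle agent may hold $y$ in the middle of her ranking. Any counterexample must rely on such an agent, whose lower choices sustain the gains of others while she gains nothing. The second question is whether the number of exceptional ranks in Theorem 1 can be reduced from three to one.
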